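\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bl}{\square}
\newcommand{\Mark}{{\dashv}}
\newcommand{\Go}{\mathsf{go}}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Dec}{\mathsf{dec}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Open}{\mathsf{open}}
\newcommand{\Shut}{\mathsf{shut}}

\title{Spiral Self-Assembly of Squares with Geometric Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the bounds of Fu, Patitz, Schweller and Sheline for assembling $n\times n$ squares from geometric tiles. In the seeded model, $O(\sqrt{\log n})$ tile types suffice at temperature 1, and $\Omega(\sqrt{\log n})$ are necessary for almost all $n$. In the planar two-handed model, $O(\log\log n)$ tile types suffice at temperature 2. Both upper bounds come from one construction, in which the whole square grows as a single spiral and is stopped by a four-state countdown. The two-handed version also reduces the geometry size from $O(\log n\log\log n)$ to $O(\log n)$.
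\end{abstract}

\section{Introduction}

Two molecules can bind only if they attract each other and their shapes let them meet. Winfree's abstract Tile Assembly Model (aTAM)~\cite{Win} describes the first condition by glues on the sides of square tiles. Fu, Patitz, Schweller and Sheline~\cite{FPSS} added the second by giving each side a rigid shape. They measured the gain on the standard benchmark, the number of tile types needed to build an $n\times n$ square. In the aTAM this number is $\Theta(\log n/\log\log n)$ for almost all $n$~\cite{RW,ACGH}. Their main result is that geometry lowers it to $\Theta(\sqrt{\log n})$ in the seeded model (GTAM), and to $O(\log\log n)$ in the planar two-handed model (2GAM).

\subsection{Overview}

We prove both bounds with one construction. A path that spirals outward fills a square after every second turn, so the only task is to stop it at the right time. One side of our spiral carries a binary register and a small \emph{clock}. The clock supplies one bit per lap until the register is loaded. The register then counts down, and the spiral stops when it underflows. Each model needs only its own clock.

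\subsection{Results}

\begin{table}[h]\small\centering
\begin{tabular}{l|c|c|c}
\textbf{$n\times n$ square} & \textbf{Tile Types} & \textbf{Temperature} & \textbf{Geometry Size}\\ \hline
aTAM \cite{RW,ACGH} & $\Theta(\log n/\log\log n)$ & 2 & --\\
GTAM (\cite{FPSS}; Thms.~\ref{thm:upper}, \ref{thm:lower}) & $\Theta(\sqrt{\log n})$ & 1 & $O(\sqrt{\log n})$\\
2GAM \cite{FPSS} & $O(\log\log n)$ & 2 & $O(\log n\log\log n)$\\
2GAM (Thm.~\ref{thm:two}) & $O(\log\log n)$ & 2 & $O(\log n)$
\end{tabular}
\caption{Upper bounds hold for all $n$, and lower bounds for almost all $n$.}
\end{table}

The closest earlier work is~\cite{FPSS}, and we know of no other proof of either upper bound. Its GTAM construction converts two temperature-2 counters to temperature 1 by a general zig-zag simulation theorem. It joins them by a decoder row, arranges three copies of the result as a frame, and fills the frame. The spiral needs no simulation theorem, decoder row, frame or filler. We keep from~\cite{FPSS} the two-digit counter in base about $\sqrt{\log n}$, and the use of bumps to store $k^2$ bits in the compatibilities of $O(k)$ faces. Aggarwal et al.~\cite{ACGKMS} had obtained the same saving with flexible glues; see also~\cite{HP}. Blocking was used in place of cooperation in~\cite{CFS}. Automata that follow a self-avoiding path and read their own trace are studied under the name \emph{turedos}~\cite{NT}.

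The 2GAM construction of~\cite{FPSS} forms columns of $O(\log\log n)$ tiles which perform an increment and dock through nested sockets. Half of these columns carry a wrong bit, and an additional counter with buffer columns is built to absorb them. We keep its central idea, that the tiles of a rigid bar communicate through their common displacement. Like~\cite{FPSS}, we also let bars form nondeterministically and attach only when complete, in the manner of the two-handed counters of~\cite{DPRSS}. Our simplification is to write a list of \emph{all} the bars into the geometry, so that each bar fits only on its predecessor in the list. One perforated wall then replaces the nested sockets, the bars do no arithmetic, and no bar is left over. As in~\cite{FPSS}, the 2GAM geometries are disconnected.

The lower bound is the usual information argument~\cite{RW,FPSS}, written as a direct count. The cooperation sets of~\cite{CDS} make it independent of the temperature. We note that $O(\log^* n)$ tile types are now known to suffice in two-handed assembly without geometry~\cite{Sch}, but at temperature $16n$. None of the results cited here is used in our proofs.

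\subsection{Organization of this paper}

Section~\ref{sec:model} recalls the models. Section~\ref{sec:gtam} describes the spiral and proves the GTAM bounds. Section~\ref{sec:2gam} changes the clock and proves the 2GAM bound.

\section{Model}\label{sec:model}

The models are those of~\cite{FPSS}. Logarithms have base 2 unless marked otherwise.

\subsection{Basics}

A \emph{tile type} is a square, never rotated, with a \emph{glue} on each face. Each glue has a nonnegative integer strength, and the null glue has strength 0. A \emph{supertile} is a placement of tiles on cells of $\mathbb Z^2$, up to translation. Equal glues on abutting faces form a bond of their strength. An attachment at \emph{temperature} $\tau$ requires new bonds of total strength at least $\tau$. A producible supertile is \emph{terminal} if nothing can attach to it. A system \emph{uniquely produces} a shape if it has a terminal supertile and all its terminal supertiles have that shape. Our systems have a stronger property: every producible supertile can grow into one and the same terminal supertile.

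\subsection{The Geometric Tile Assembly Model (GTAM)}

On a finer grid, each tile has a solid $\ell\times\ell$ \emph{body}, and the bodies in adjacent cells are separated by a $w\times\ell$ box. Each face has a \emph{geometry}, a set of filled positions in the box next to it. The \emph{geometry size} is $w\ell$. Abutting faces share a box, and they are \emph{compatible} if their geometries are disjoint. The producible supertiles are those grown from a seed tile by attaching one tile at a time, where each new tile must be compatible with all its neighbors.

\subsection{The Two-Handed Model (2GAM)}

There is no seed, and every single tile is producible. Two producible supertiles combine into a producible supertile if they bind with strength at least $\tau$ and one can reach its position from far away along a \emph{collision-free path}. This is a sequence of unit horizontal and vertical translations on the fine grid during which the filled positions of the two supertiles, bodies included, never overlap.

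\section{Complexities for the GTAM: Squares at $\tau=1$}\label{sec:gtam}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:upper}
For every $n$, some GTAM system at temperature 1 uniquely produces the $n\times n$ square with $O(\sqrt{\log n})$ tile types and geometry size $O(\sqrt{\log n})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For almost all $n$, every GTAM system that uniquely produces the $n\times n$ square has $\Omega(\sqrt{\log n})$ tile types.
\end{theorem}

We first describe tiles by the signals that their faces \emph{show} and \emph{accept}. This part, Sections~\ref{sec:spiral} and~\ref{sec:count}, serves both models.

\subsection{The Spiral}\label{sec:spiral}

Legs 0 and 1 are the cells $(0,0)$ and $(1,0)$. Legs $2,3,4,5,\dots$ are lines of cells laid counterclockwise along the whole north, west, south, east, $\dots$ side of the rectangle formed so far (Figure~\ref{fig:spiral}). Leg $2n-2$ completes an $n\times n$ square.

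The first cell of a leg $i\ge2$ is its \emph{corner}. The \emph{heading} of a cell is the direction in which the spiral enters it, and we name faces relative to the heading. A corner has one earlier neighbor, behind it. Every other cell of the leg has two, one behind it and one on its left.

\begin{figure}[h]
\[
\begin{array}{|c|c|c|c|c|}\hline
7^*&6&6&6&6^*\\ \hline
7&3^*&2&2^*&5\\ \hline
7&3&0&1&5\\ \hline
7&4^*&4&4&5^*\\ \hline
8^*&8&8&8&8\\ \hline
\end{array}
\]
\caption{Cells labeled by leg number. Corners are starred.}\label{fig:spiral}
\end{figure}

\begin{definition}[Program]
A \emph{program} has finitely many \emph{states}, including $\mathsf{start}$ and $\Stop$, and finitely many \emph{letters}, including the blank $\bl$ and the end mark $\Mark$. Its \emph{rules} have the form $(P,a)\to(b,q)$: in any state of the set $P$, on reading $a$, write $b$ and enter state $q$. At most one rule applies to a given state and letter. No rule writes $\Mark$, and a rule that reads $\Mark$ writes $\bl$. We omit braces when $P$ is a singleton.
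\end{definition}

The \emph{signals} are the letters, the states, a \emph{turn signal} $\widehat q$ for each state $q$, and one extra turn signal $\rho$. A program has the following tile types, each in all four headings.
\begin{center}\small
\begin{tabular}{l|c|c|c|c}
 & back & left & front & right\\ \hline
rule $(P,a)\to(b,q)$, $a\ne\Mark$ & accepts $P$ & accepts $a$ & shows $q$ & shows $b$\\
rule $(P,\Mark)\to(\bl,q)$ & accepts $P$ & accepts $\Mark$ & shows $\widehat q$ & shows $\bl$\\
corner tile for $q\ne\Stop$ & accepts $\widehat q$ & shows $q$ & shows $\bl$ & shows $\Mark$
\end{tabular}
\end{center}
Two more types occupy legs 0 and 1. Type $S_0$ shows $\Mark$ to the north and west, $\bl$ to the south, and $\rho$ to the east. Type $S_1$ accepts $\rho$ from the west, and shows $\Mark$ to the south, $\bl$ to the east, and $\widehat{\mathsf{start}}$ to the north.

The \emph{run} of the program begins with $S_0$ and fills the cells in spiral order. Each cell receives the tile of its heading that accepts the signals shown by its earlier neighbors. There is at most one such tile, and the run ends when there is none.

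Call the word that a leg shows along its outer side its \emph{tape}. For $i\ge4$, leg $i$ runs past the last cell of leg $i-1$, then all of leg $i-4$, then the first cell of leg $i-3$. So, after its corner, it reads the tape $W$ of leg $i-4$ followed by $\Mark$. Legs 2 and 3 do the same with $W$ empty. In particular, turn signals appear exactly at the ends of legs. The new tape is $\bl W'\bl$, where $W'$ is $W$ rewritten letter by letter. Thus \emph{the program sweeps four tapes in rotation, and each sweep adds a blank at both ends of its tape.}

\begin{lemma}[Start-up]\label{lem:start}
Let $c\ge2$, and let $U$ be a word of length $c-2$ without $\Mark$. With $O(c)$ new states and single-state rules, a run can fill the $c\times c$ square, leave the tape $\bl U\bl$ on its last leg and blanks on all others, and finish that leg in any chosen state.
\end{lemma}

\begin{proof}
Use one state for each of the legs $2,\dots,2c-3$. It copies blanks and changes to the next state on $\Mark$. On leg $2c-2$, use one state per cell.
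\end{proof}

Taking $c=n$ and the final state $\Stop$ gives a program for each fixed $n\ge2$, and $n=1$ is trivial. In designing programs we may therefore assume that $n$ is large.

\subsection{The Countdown}\label{sec:count}

Let $K$ be a word of length $O(\log\log n)$, the initial content of the clock. We use the following values:
\begin{itemize}
\item $c\in\{|K|+2,\,|K|+3\}$ has the same parity as $n$.
\item $L=\lceil\log n\rceil$.
\item $N=(n-c)/2-L-1=\sum_{t<L}d_t2^t$, with $d_t\in\{0,1\}$.
\item $\sigma_t=\Put_{d_t}$ for $0\le t<L$, and $\sigma_t=\Dec$ for $t\ge L$.
\end{itemize}
Apply Lemma~\ref{lem:start} with $U=K$ or $U=K\bl$, finishing in state $\Go$. Divide the later legs into \emph{laps} $0,1,2,\dots$ of four legs each. The last leg of each lap lies on the side where $K$ was written, which we call the \emph{working side}. Its cells directly outward from $K$ form the \emph{clock}. Add these rules, for $d\in\{0,1\}$:
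\[
\begin{array}{c|cccc}
 & 0 & 1 & \bl & \Mark\\ \hline
\Go & (0,\Go) & (1,\Go) & (\bl,\Go) & (\bl,\Go)\\
\Put_d & (0,\Put_d) & (1,\Put_d) & (d,\Go) & \\
\Dec & (1,\Dec) & (0,\Go) & (\bl,\Dec) & (\bl,\Stop)
\end{array}
\]

\begin{lemma}[Countdown]\label{lem:count}
Suppose that in each lap $t$ the clock, when entered in state $\Go$, is left in state $\sigma_t$. Then the run ends having filled exactly an $n\times n$ square.
\end{lemma}

\begin{proof}
The three other tapes are swept in state $\Go$ and stay blank. Between laps, the working tape consists of blanks, the clock, a binary word $D$, and at least one more blank. Initially $D$ is empty. Each lap $t<L$ appends $d_t$ to $D$, after which $D$ represents $N$, least significant bit first. Each of the next $N$ laps subtracts one from $D$. All these laps finish in state $\Go$. In the following lap $D$ contains no 1, so the state $\Dec$ reaches $\Mark$. That leg is completed, and no tile accepts $\widehat{\Stop}$. The result is a square of side $c+2(L+N+1)=n$.
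\end{proof}

\subsection{A Clock with $O(\sqrt{\log n})$ Rules}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=\lceil\sqrt L\,\rceil$. The clock is a two-digit counter in base $k$ whose high digit sticks at $k$. Take new letters $a_i,b_j$ and states $q_i$, for $0\le i<k$ and $0\le j\le k$. Set $K=a_0b_0$ and
\[
(\Go,a_i)\to(a_{(i+1)\bmod k},\,q_i),\qquad
(q_i,b_j)\to(b_{j'},\,\sigma_{kj+i}),
\]
where $j'=j+1$ if $i=k-1$ and $j<k$, and $j'=j$ otherwise. The digits read in lap $t$ satisfy $kj+i=t$ while $t<k^2$, and $kj+i\ge k^2\ge L$ afterwards. In both cases the clock is left in state $\sigma_t$, so Lemma~\ref{lem:count} applies.

For fixed $j$, the outcome $(b_{j'},\sigma_{kj+i})$ takes at most six values. Merge the rules that have the same $j$ and the same outcome into one rule with a set of states. The program now has $O(k)$ rules, states and letters, and hence $O(k)$ tile types and signals.

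Let $w=1$, and give each box one position for each signal. A face that shows a signal fills just that position. A face that accepts a set of signals fills all positions outside that set. Two such faces are compatible exactly when the shown signal is accepted. Letter faces get the null glue. Every other face gets one of four strength-1 glues, named by the compass direction in which its signal travels. The seed is $S_0$.

In any initial segment of the run, the only exposed non-null glue is on the newest tile and faces the next cell of the spiral. It matches only the back faces of tiles with that cell's heading. Such a tile is compatible with its neighbors exactly when it accepts their signals. By induction, the run is the only assembly sequence. It ends with the $n\times n$ square, and both the number of tile types and the geometry size are $O(k)=O(\sqrt{\log n})$.
\end{proof}

\subsection{A Matching Lower Bound: $\Omega(\sqrt{\log n})$}

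\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Number the $r$ tile types of a system, with the seed first. For each ordered pair of types and each of the two axes, record whether the abutting glues are equal and whether the abutting faces are compatible. For each type and each subset of its faces, record whether their strengths sum to at least $\tau$. These $4r^2+16r\le20r^2$ bits determine all attachments, and so determine the square produced. Systems with $r\le\frac15\sqrt{\log X}$ therefore account for fewer than $2X^{4/5}$ values of $n$. Every other $n\le X$ needs more than $\frac15\sqrt{\log n}$ tile types.
\end{proof}

\section{2GAM Results}\label{sec:2gam}

In this section we keep the spiral and the countdown, and replace the clock by a rigid bar that attaches in one step.

\begin{theorem}\label{thm:two}
For every $n$, some 2GAM system at temperature 2 uniquely produces the $n\times n$ square with $O(\log\log n)$ tile types and geometry size $O(\log n)$.
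\end{theorem}

\subsection{A clock with $O(\log\log n)$ tile types}

We use the following values:
\begin{itemize}
\item $C=\{\Put_0,\Put_1,\Dec\}$.
\item $m=\lceil\log_3L\rceil+1$ and $M=3^m<9L$.
\item $x_0,\dots,x_{M-1}$ lists all words of $C^m$, once each, so that $x_t(m)=\sigma_t$ for $0\le t\le L$. Subscripts are taken modulo $M$.
\end{itemize}
Such a list exists because each element of $C$ ends $3^{m-1}\ge L$ words and occurs at most $L$ times among $\sigma_0,\dots,\sigma_L$.

Take new letters $\Open$, $\Shut$, and $\langle i,u\rangle$ for $1\le i\le m$ and $u\in C$. Let
\[
K=\langle1,x_{-1}(1)\rangle\cdots\langle m,x_{-1}(m)\rangle\,\Open .
\]
No rule reads $\langle i,u\rangle$. Instead, in lap $t$ the first $m$ cells of the clock will be filled by a bar that accepts the state $\Go$, shows the word $x_t$, and passes on the state $x_t(m)$. The last cell of the clock is a latch, with rules
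\[
(\Put_d,\Open)\to(\Open,\Put_d),\qquad
(\Dec,\Open)\to(\Shut,\Dec),\qquad
(v,\Shut)\to(\Shut,\Dec)\quad(v\in C).
\]
The clock is then left in state $\sigma_t$ in every lap $t$. By Lemma~\ref{lem:count}, this intended run fills an $n\times n$ square. Call the resulting supertile $\alpha$.

\paragraph{Glues.}
Every rule now has a single state. A face that shows or accepts a signal gets a glue labeled by the signal and the compass direction in which it travels. Its strength is 2 for turn signals and 1 otherwise. The one exception is a face showing $\langle i,u\rangle$. It gets the null glue if $i<m$, and a strength-1 glue $\star$, which we count as a letter glue, if $i=m$.

\paragraph{Bars.}
For $1\le i\le m$ and $v\in C$ there is a tile type $B_{i,v}$ with the heading of the clock cells. Its right face shows $\langle i,v\rangle$. For $i<m$, the front of every $B_{i,v}$ and the back of every $B_{i+1,v'}$ carry a new strength-2 glue $g_i$. The back of $B_{1,v}$ accepts $\Go$, and the front of $B_{m,v}$ shows the state $v$. The left face has the glue $\star$ if $i=m$, and the null glue otherwise. Each word $y\in C^m$ thus gives a \emph{bar} $B_{1,y(1)}\cdots B_{m,y(m)}$.

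\paragraph{Geometries.}
Let $w=2$ and $\ell=3M+4$, and picture the working side facing up. A face showing $\langle i,u\rangle$ carries a \emph{cage} (Figure~\ref{fig:cage}). The lower row of the cage has four filled posts, which enclose three empty corridors of length $M$, one for each $v\in C$. Number the positions of each corridor $0,\dots,M-1$ in the direction of the heading. The upper row is filled except for \emph{holes}:
\begin{equation}\label{eq:hole}
\text{there is a hole above position $s$ of corridor $v$}
\iff x_{s-1}(i)=u\ \text{ and }\ x_s(i)=v .
\end{equation}
The left (downward) face of $B_{i,v}$ fills a single position, its \emph{pin}, which is position 0 of corridor $v$. All other geometries are empty.

\begin{figure}[h]
\begin{verbatim}
              ================   body of the incoming tile
              ##.#####.##.####   upper row, with holes
              #....#o...#....#   three corridors, and the pin o
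              ================   body of the tile in place
\end{verbatim}
\caption{A pin in a cage, drawn with corridors of length 4.}\label{fig:cage}
\end{figure}

\begin{lemma}[Lock]\label{lem:lock}
Consider the initial segment of $\alpha$ that ends just before the clock in lap $t$. The bar $y$ has a collision-free path into the next $m$ cells if and only if $y=x_t$.
\end{lemma}

\begin{proof}
Paths are reversible, so we place the bar and ask whether it can be removed. The cages below it spell $x_{t-1}$. The bar cannot move down. While it slides sideways, the posts keep its pins in their corridors, all at the same position $s$. It must eventually make a first upward step, and this needs a hole above every pin. By~\eqref{eq:hole}, that means $x_{s-1}=x_{t-1}$ and $x_s=y$. The list has no repetitions, so $s\equiv t\pmod M$ and $y=x_t$.

Conversely, the bar $x_t$ can slide forward by $t\bmod M$ positions and then move straight up, since nothing lies ahead of it in its row or above it.
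\end{proof}

\subsection{The producible supertiles}

Call a non-null glue an \emph{output} if it shows a signal or is on the front of a bar tile, and an \emph{input} otherwise. Because of the directions in the labels, every bond joins an output to an input.

A \emph{prefix} is an initial segment of $\alpha$ that contains no incomplete bar. It exposes no input. Its only exposed output other than letters is on its newest tile, facing the next cell.

A \emph{piece} is a supertile without $S_0$ that is connected by strength-2 bonds. It is a single tile, a corner tile together with the tile behind it, or a segment of a bar. Give it the heading of its last tile. In each of the three cases:
\begin{quote}
$(*)$ A piece is straight and shows no letter on its left side. It has at most two strength-1 inputs, one for a state at its back end and one for a letter on its left side.
\end{quote}

\begin{lemma}\label{lem:prod}
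Every producible supertile is a piece or a prefix.
\end{lemma}

\begin{proof}
This holds for single tiles, and we check that attachments preserve it. Two prefixes cannot bind, because neither exposes an input.

Two pieces joined by a strength-2 bond form a piece. Suppose instead that two pieces are joined by two strength-1 bonds. Being straight, they must lie side by side, with both bonds on their long sides. By $(*)$, each supplies one of the two inputs, namely its letter input. So each faces the other with its left side and shows a letter there, contrary to $(*)$.

Finally, let a piece attach to a prefix. Its letter input alone is too weak, so the piece begins at the next cell and binds the output of the newest tile. If that output is a turn signal, only the correct tile accepts it. If it is a state, the piece must bind its letter input as well, and there are two cases.
\begin{itemize}
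\item The piece begins with a rule tile. This tile accepts both signals facing its cell, so it is the correct tile.
\item The piece is a segment of a bar. It has both strength-1 inputs, so it is a whole bar. The glue $\star$ aligns it with the clock, and by Lemma~\ref{lem:lock} it is the correct bar.
\end{itemize}
A corner tile that arrives attached to a correct tile is determined by that tile, so it is correct too. The result is a prefix in every case.
\end{proof}

\subsection{Completion, tile complexity and geometry size}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Discard all tile types that do not occur in $\alpha$. By Lemma~\ref{lem:prod}, nothing can attach to $\alpha$. We show that every prefix and every piece can grow into $\alpha$.

A proper prefix can be extended by its next bar, by Lemma~\ref{lem:lock}, or by its next tile. Such a tile has no pin, so it slides in from outside, perpendicular to its leg. The same motion works if the following corner tile is already attached. Hence every prefix grows into $\alpha$, and every piece other than a bar segment can join some prefix. A bar segment extends to a bar by sliding tiles onto its ends. For large $n$ there are $(n-c)/2\ge M$ laps, so every bar occurs in $\alpha$ and can join a prefix. Thus $\alpha$ is the only terminal supertile. For the finitely many remaining $n$, the same argument applies to the program of Lemma~\ref{lem:start}, which has no bars.

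The start-up uses $O(c)=O(m)$ tile types, the bars use $3m$, and the countdown and latch use $O(1)$. The total is $O(m)=O(\log\log n)$. The geometry size is $2(3M+4)=O(\log n)$.
\end{proof}

\end{document}
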